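\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{claim}[Th]{Claim}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Pinning thresholds of lattice fronts]
{A Modulus of Continuity for the Pinning Thresholds of Bistable Lattice Fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the pinning interval of a bistable equation on $\Z^d$ depends on the direction of the front. We prove that its endpoints differ by at most $C/R$ at two directions that give the same sign to all lattice vectors of length at most $R$. This rate is optimal if $C$ may depend only on first derivatives of the nonlinearity. In particular, for every smooth nonlinearity the endpoints are continuous at totally irrational directions, as Cahn, Mallet-Paret and Van Vleck found for the sawtooth. Using second derivatives, we improve the rate to $R^{-4/3}$ near a nonresonant direction. In the plane this gives the H\"older exponent $2/3$ at badly approximable slopes, and bounds the jump at a primitive integer direction $p$ by $C|p|^{-4/3}$. We also identify all directional limits as thresholds for kinked fronts, and extend the first estimate to periodic media.
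\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

In this paper, we study traveling fronts of the lattice differential equation
\begin{equation}\label{lde}
\dot u_n=F_a(u)_n:=\sum_{|k|=1}(u_{n+k}-u_n)-f(u_n,a),\qquad n\in\Z^d,
\end{equation}
where $d\geq2$ and $|k|=|k_1|+\cdots+|k_d|$. The model nonlinearity is the cubic $f(u,a)=(u^2-1)(u-a)$. Following Hoffman and Mallet-Paret \cite{HM}, we allow any \textit{normal family}. This means that $f\in C^2(\R\times(-1,1))$, that the zeros of $f(\cdot,a)$ in $[-1,1]$ are exactly $-1$, $a$ and $1$, and that
\[
\partial_uf(\pm1,a)>0>\partial_uf(a,a),\qquad \partial_af(u,a)>0\quad\text{for }|u|<1.
\]

For each direction $\nu\in\R^d\setminus\{0\}$, there is a monotone front joining $-1$ to $1$, and its speed $c(a,\nu)$ is unique \cite{MP1}. Unlike in a homogeneous continuum, the speed can vanish on a whole interval of parameters \cite{Ke}. We write
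\[
\{a: c(a,\nu)=0\}=[a_-(\nu),a_+(\nu)]
\]
and call $a_\pm(\nu)$ the \textit{pinning thresholds}.

In 1998, Cahn, Mallet-Paret and Van Vleck \cite{CMV} computed the thresholds on $\Z^2$ for a piecewise linear sawtooth nonlinearity. They found that the thresholds are continuous at every irrational slope and discontinuous at every rational one. This raised the question of how much of the picture holds for smooth $f$. The discontinuity, known as \textit{crystallographic pinning}, was established for classes of smooth nonlinearities in \cite{MP2,HM}. To our knowledge, the irrational half of the question has remained open, even for the cubic. What is recorded in \cite{HM} is the upper semicontinuity of $a_+$, which follows from the continuity of $c$.

Our goal is to settle this half in every dimension, and to do so quantitatively. The natural distance between two directions for this purpose is arithmetic.

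\begin{Def}\label{agree}
Two directions $\nu,\nu'$ \textit{agree up to $R$} if $z\cdot\nu$ and $z\cdot\nu'$ have the same sign ($+$, $0$ or $-$) for every $z\in\Z^d$ with $|z|\leq R$. A direction $\nu$ is \textit{totally irrational} if $z\cdot\nu\neq0$ for all $z\in\Z^d\setminus\{0\}$.
\end{Def}

\begin{Th}\label{main1}
For every normal family $f$ there is a constant $C$ such that, whenever $\nu$ and $\nu'$ agree up to $R\geq1$,
\[
|a_\pm(\nu)-a_\pm(\nu')|\leq \frac CR.
\]
The same constant works for all normal families in a $C^1_{\mathrm{loc}}$-neighborhood of $f$.
\end{Th}

The following is a direct consequence.

\begin{Cor}\label{cor1}
The thresholds $a_\pm$ are continuous at every totally irrational direction. More generally, for any $\nu$, their restrictions to the smallest rational subspace containing $\nu$ are continuous at $\nu$.
\end{Cor}

The rate in Theorem \ref{main1} cannot be improved with a constant that is locally uniform in $C^1$. Note that the directions
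\[
\nu_R=(1,1/R,0,\ldots,0),\qquad \nu_R'=(1,1/(2R),0,\ldots,0)
\]
agree up to $R$.

\begin{Th}\label{main2}
There is a normal family $f_0$ with the following property. For every $C^1_{\mathrm{loc}}$-neighborhood of $f_0$ there is $\kappa>0$ such that, for each large integer $R$, the neighborhood contains a smooth normal family for which
\[
a_+(\nu_R)-a_+(\nu_R')\geq\frac\kappa R.
\]
\end{Th}

Nonetheless, one can do better for a fixed $f$ by using its second derivative. Let $\|\cdot\|$ be the Euclidean norm, and put
\[
s_R(\nu):=\min\{|z\cdot\nu|: z\in\Z^d,\ 0<|z|\leq R\}.
\]

\begin{Th}\label{main3}
For every normal family there is a constant $C$ such that, for every $R\geq1$,
\[
\|\nu-\nu'\|\leq\frac{s_R(\nu)}{2R}\quad\Longrightarrow\quad |a_\pm(\nu)-a_\pm(\nu')|\leq CR^{-4/3}.
\]
\end{Th}

\begin{Cor}\label{cor2}
Let $f$ be a normal family.
\begin{enumerate}
\item If $|z\cdot\nu|\geq\kappa|z|^{-\tau}$ for some $\kappa,\tau>0$ and all $z\in\Z^d\setminus\{0\}$, then $a_\pm$ are H\"older continuous at $\nu$ with exponent $\frac{4}{3(\tau+1)}$. The exponent is $2/3$ at badly approximable slopes in the plane, and every exponent below $\frac4{3d}$ is valid at almost every direction in $\R^d$.
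\item If $d=2$ and $p$ is a primitive integer vector, then $a_\pm$ have one-sided limits at $p$, and these differ from $a_\pm(p)$ by at most $C|p|^{-4/3}$, with $C$ independent of $p$.
\end{enumerate}
\end{Cor}

We next describe the limits of the thresholds at resonant directions. By an \textit{order} we mean a total, transitive, translation-invariant relation $\preceq$ on $\Z^d$ for which not all points are equivalent. A direction $\nu$ defines the order in which $m\preceq n$ means $m\cdot\nu\leq n\cdot\nu$. Definition \ref{agree} extends to orders in the obvious way. We say that $\nu_i$ \textit{converges to} $\preceq$ if, for each $R$, the two agree up to $R$ for all large $i$. By a diagonal argument, every sequence of directions has a subsequence that converges to an order.

\begin{Def}\label{stair}
A \textit{staircase} for $\preceq$ is a function on $\Z^d$ of the form
\[
v=v_0+\sum_{j=1}^K\delta_j\mathbf 1_{\{n\succeq m_j\}},\qquad \delta_j>0,\qquad v_0\leq-1<v_0+\sum_{j=1}^K\delta_j<1.
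\]
The \textit{threshold of the order} is
\[
a_+(\preceq):=\sup\{a: F_a(v)\geq0\text{ for some staircase }v\text{ for }\preceq\}.
\]
\end{Def}

\begin{Th}\label{main4}
If $\nu_i$ converges to an order $\preceq$, then $a_+(\nu_i)\to a_+(\preceq)$. In particular, $a_+(\nu)$ is the threshold of the order defined by $\nu$.
\end{Th}

For example, the directions $(1,\theta)$ converge to the lexicographic order as $\theta\downarrow0$. The level sets of a staircase for this order are half-planes with a single step in their boundary. Thus the one-sided limit of $a_+$ at $(1,0)$ is the threshold for pinning a kink on the front. The analogous statement for $a_-$ follows from the symmetry described in Section \ref{s:fronts}.

Finally, the proof of Theorem \ref{main1} applies to the equation
\begin{equation}\label{pde}
u_t=\Delta u-f(x,u,a),\qquad x\in\R^d.
\end{equation}
Here we assume that $f$ is $C^2$ and $\Z^d$-periodic in $x$, that $f(x,\pm1,a)=0<\partial_uf(x,\pm1,a)$, and that $\partial_af>0$ for $|u|<1$. A \textit{front} of \eqref{pde} with direction $\nu$ and speed $c$ is an entire solution with values in $[-1,1]$ that tends to $\pm1$ uniformly as $x\cdot\nu-ct\to\pm\infty$. If $c\leq0$, we also require $u_t\geq0$. Stationary fronts and monotone pulsating fronts are of this form.

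\begin{Th}\label{main5}
For every $b\in(0,1)$ there is a constant $C$ with the following property. Suppose that $\nu,\nu'$ agree up to $R\geq1$, and that $a,a'\in[-b,b]$ satisfy $a'\leq a-C/R$. If \eqref{pde} has a front of speed $c\leq0$ for $(a,\nu)$, then every front for $(a',\nu')$ has speed $c'\leq0$.
\end{Th}

\subsection{Examples and related work}

\subsubsection{Crystallographic pinning}
Mallet-Paret \cite{MP2} proved that the thresholds jump at all rational slopes when $f$ is close to the sawtooth. Hoffman and Mallet-Paret \cite{HM} proved that they jump along the coordinate axes for generic $f$. Their argument also involves a kink, obtained as a limit of slow fronts. We give upper bounds for the jumps, and do not decide when they are nonzero. Formal asymptotics for the direction dependence near the continuum limit can be found in \cite{DMCK}. The family $f_0$ in Theorem \ref{main2} has a continuous family of standing fronts along an axis. Such nonlinearities were studied by Hupkes, Pelinovsky and Sandstede \cite{HPS}.

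\subsubsection{Aubry--Mather theory}
Mather \cite{Ma} found a modulus of continuity for the Peierls barrier of a twist map as a function of the rotation number; see also \cite{MR}. The closest earlier result to Theorem \ref{main1} is due to Wang, Miao, Wang and Qin \cite{WMWQ}. They proved an estimate of Mather's type for the depinning force of a Frenkel--Kontorova chain, and deduced its continuity at irrational rotation numbers. These works concern a chain with one rotation number, whereas the fronts here are functions on $\Z^d$. The orders in Theorem \ref{main4} correspond to the secondary invariants of Bangert \cite{Ba}.

\subsubsection{Periodic media}
Feldman \cite{Fe} proved that the pinning interval of the planar one-phase Bernoulli problem is continuous at irrational directions. For bistable equations such as \eqref{pde}, Guo \cite{Guo} proved regular dependence of the speed on the direction when the speed never vanishes.

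\subsection{Plan of the paper}
Section \ref{s:fronts} recalls the existence theorem for fronts and shows how approximate subsolutions bound the thresholds. Section \ref{s:transfer} contains a combinatorial lemma, which moves a step function from one order to another without creating new local patterns. Theorems \ref{main1} and \ref{main4} follow from it in Section \ref{s:orders}. In Section \ref{s:interp} we prove Theorem \ref{main3} by interpolating between ordered translates of a front. The examples for Theorem \ref{main2} are constructed in Section \ref{s:sharp}, and Theorem \ref{main5} is proved in Section \ref{s:pde}. The last section lists some open problems.

\section{Traveling fronts and barriers}\label{s:fronts}

We use the following theorem of Mallet-Paret \cite[Theorem 2.1]{MP1}; see also \cite[Section 1]{HM}.

\begin{Th}\label{exist}
For each $a\in(-1,1)$ and $\nu\neq0$ there is a unique $c=c(a,\nu)$ for which
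\begin{equation}\label{profile}
-c\,\varphi'(\xi)=\sum_{|k|=1}\bigl(\varphi(\xi+k\cdot\nu)-\varphi(\xi)\bigr)-f(\varphi(\xi),a),\qquad\xi\in\R,
\end{equation}
has a nondecreasing solution with $\varphi(\pm\infty)=\pm1$. If $c\neq0$, then $\varphi$ is $C^1$. If $c=0$, the left side is read as zero and $\varphi$ may be discontinuous. The speed is continuous and nondecreasing in $a$.
\end{Th}

In particular,
\begin{equation}\label{subsol}
c(a,\nu)\leq0\quad\Longrightarrow\quad F_a\bigl((\varphi(n\cdot\nu+t))_n\bigr)\geq0\quad\text{for every }t\in\R.
\end{equation}
We also use the comparison principle for \eqref{lde}: a bounded subsolution that starts below a bounded supersolution stays below it.

The substitution $\tilde f(u,a)=-f(-u,-a)$, $\tilde\varphi(\xi)=-\varphi(-\xi)$ preserves the class of normal families and gives $\tilde c(-a,\nu)=-c(a,\nu)$. It turns $a_-$ into $-a_+$. Hence it suffices to prove all statements for $a_+$.

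By Lemma \ref{uniform} in the appendix, there is $b\in[1/2,1)$ such that
\[
-b\leq a_-(\nu)\leq a_+(\nu)\leq b\qquad\text{for all }\nu.
\]
Put $b'=(1+b)/2$. By compactness, there are $L,\gamma>0$ and $\rho\in(0,1/4)$ such that, for $|a|\leq b'$,
\begin{equation}\label{constants}
\begin{aligned}
|\partial_uf|,\ |\partial_af|&\leq L&&\text{for }|u|\leq2,\\
\partial_uf&\geq\gamma&&\text{for }\bigl||u|-1\bigr|\leq2\rho,\\
\partial_af&\geq\gamma&&\text{for }|u|\leq1-\rho.
\end{aligned}
\end{equation}
The numbers $b,L,\gamma,\rho$ can be chosen to work for all normal families in a $C^1_{\mathrm{loc}}$-neighborhood of $f$. Set
\[
C_0=\frac{L+\gamma}{\gamma^2},\qquad \eta_0=\frac12\min\Bigl\{\gamma\rho,\frac{b'-b}{C_0}\Bigr\}.
\]

The next lemma trades a small change of the parameter for a uniform gain in the equation. The use of a constant shift near the stable states goes back to Fife and McLeod \cite{FM}.

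\begin{Lemma}\label{shift}
Let $|u|\leq1$, $|a|,|a'|\leq b'$ and $0<\eta\leq2\eta_0$. Then
\begin{align*}
f(u-\eta/\gamma,a')&\leq f(u,a)-\eta&&\text{if }a'\leq a-C_0\eta,\\
f(u+\eta/\gamma,a')&\geq f(u,a)+\eta&&\text{if }a'\geq a+C_0\eta.
\end{align*}
\end{Lemma}

\begin{proof}
We prove the first inequality; the second is symmetric. Write
\[
f(u,a)-f(u-\eta/\gamma,a')=\bigl[f(u,a)-f(u,a')\bigr]+\bigl[f(u,a')-f(u-\eta/\gamma,a')\bigr].
\]
If $|u|\geq1-\rho$, the first bracket is nonnegative. The second is at least $\eta$, because $\eta/\gamma\leq\rho$. If $|u|\leq1-\rho$, the sum is at least $\gamma C_0\eta-L\eta/\gamma=\eta$.
\end{proof}

\begin{Def}
A bounded function $v:\Z^d\to\R$ is a \textit{barrier} for $(a,\nu)$ if
\begin{enumerate}
\item $F_a(v)\geq0$;
\item $-1<\sup v<1$;
\item $v\leq-1$ on some half-space $\{n\cdot\nu\leq t_1\}$.
\end{enumerate}
\end{Def}

\begin{Lemma}\label{block}
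If there is a barrier for $(a,\nu)$, then $a_+(\nu)\geq a$.
\end{Lemma}

\begin{proof}
Otherwise $c=c(a,\nu)>0$. Consider the solution $u_n(t)=\varphi(n\cdot\nu-ct)$. If $t_0$ is sufficiently negative, then $u(t_0)\geq\sup v$ on $\{n\cdot\nu>t_1\}$, and $u(t_0)\geq-1\geq v$ elsewhere. By comparison, $u(t)\geq v$ for all $t\geq t_0$. But $u_n(t)\to-1$ for every $n$ as $t\to\infty$, which contradicts $\sup v>-1$.
\end{proof}

\begin{Lemma}\label{approx}
Let $|a|\leq b$ and $0<\eta\leq\eta_0$.
\begin{enumerate}
\item Suppose that $w:\Z^d\to[-1,1]$ tends to $\pm1$ uniformly as $n\cdot\nu\to\pm\infty$, and that $F_a(w)\geq-\eta$. Then $a_+(\nu)\geq a-C_0\eta$.
\item Suppose that $\psi\in C^1(\R)$ is nondecreasing, with $\psi'$ bounded and $\psi(\pm\infty)=\pm1$, and that $F_a\bigl((\psi(n\cdot\nu+t))_n\bigr)\leq\eta$ for all $t$. Then $a_+(\nu)\leq a+2C_0\eta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
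For (1), Lemma \ref{shift} shows that $w-\eta/\gamma$ is a barrier for $(a-C_0\eta,\nu)$.

For (2), put $a'=a+2C_0\eta$, and choose $\sigma>0$ with $\sigma\sup\psi'\leq\eta$. For any $T$, the function
\[
w_n(t)=\psi(n\cdot\nu+T-\sigma t)+2\eta/\gamma
\]
satisfies $F_{a'}(w)\leq-\eta\leq\dot w$, by Lemma \ref{shift}. Suppose that $c(a',\nu)\leq0$. Then the subsolution $\varphi(n\cdot\nu)$ from \eqref{subsol} lies below $w(0)$ when $T$ is large, and so it lies below $w(t)$ for all $t>0$. Letting $t\to\infty$ gives $\varphi(n\cdot\nu)\leq-1+2\eta/\gamma<0$ for all $n$, a contradiction.
\end{proof}

\section{A transfer lemma}\label{s:transfer}

\begin{Def}
A \textit{half-space} for an order $\preceq$ is a nonempty proper subset $U\subset\Z^d$ such that
\[
U+z\subset U\iff z\succeq0.
\]
\end{Def}

Every set $\{n\succeq m\}$ is a half-space, and so is every translate of a half-space. Since the order is total, any two half-spaces are nested.

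For the order of a direction $\nu$, another example is $U=\{n:g(n)\geq t\}$, where $|t|<1$ and $g(n)$ is a nondecreasing function of $n\cdot\nu$ with limits $\pm1$. Indeed, $U+z\subset U$ implies $U+lz\subset U$ for all $l\geq1$. This forces $z\cdot\nu\geq0$, because $n\cdot\nu$ is bounded below on $U$.

\begin{Lemma}\label{transfer}
Let $\preceq$ and $\preceq'$ be orders that agree up to $2K$, and let $U_1,\ldots,U_K$ be half-spaces for $\preceq$. Then there are sets $U_j'=\{n\succeq'm_j\}$ and a map $\mu:\Z^d\to\Z^d$ such that
\begin{equation}\label{pattern}
n+k\in U_j'\iff\mu(n)+k\in U_j
\end{equation}
for all $n\in\Z^d$, $|k|\leq1$ and $1\leq j\leq K$.
\end{Lemma}

\begin{proof}
We first choose the $m_j$. This step is the shortest path solution of a system of difference constraints \cite[Section 24.4]{CLRS}, carried out in $(\Z^d,\preceq')$.

Form a directed graph on $\{1,\ldots,K\}$, with an arrow from $i$ to $j$ labeled $z$ whenever $|z|\leq2$ and $U_i+z\subset U_j$. The \textit{weight} of a walk is the sum of its labels. If a closed walk from $i$ to $i$ has at most $K$ arrows and weight $z$, then $U_i+z\subset U_i$ and $|z|\leq2K$. Hence $z\succeq0$, and therefore $z\succeq'0$.

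A walk with at least $K$ arrows contains a closed subwalk with at most $K$ arrows. Deleting this subwalk does not increase the weight with respect to $\preceq'$. Thus, among all walks that end at $j$, including the empty one, there is one of $\preceq'$-least weight. Call this weight $m_j$.

If there is an arrow from $i$ to $j$ labeled $z$, then $m_j\preceq'm_i+z$ by minimality, that is, $U_i'+z\subset U_j'$. Taking $z=l-k$, we obtain
\begin{equation}\label{inclusions}
U_i-k\subset U_j-l\quad\Longrightarrow\quad U_i'-k\subset U_j'-l\qquad(|k|,|l|\leq1).
\end{equation}

Now fix $n$, and let $P$ be the set of pairs $(j,k)$ with $|k|\leq1$ and $n\in U_j'-k$. Put
\[
A=\bigcap_{(j,k)\in P}(U_j-k),\qquad B=\bigcup_{(j,k)\notin P}(U_j-k).
\]
We claim that $A\not\subset B$. The sets $U_j-k$ are nested, nonempty and proper. This proves the claim if $P$ or its complement is empty. Otherwise $A=U_i-k$ with $(i,k)\in P$, and $B=U_j-l$ with $(j,l)\notin P$. In that case $A\subset B$ would contradict \eqref{inclusions}. Any point $\mu(n)\in A\setminus B$ satisfies \eqref{pattern}.
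\end{proof}

Consequently, if $w=v_0+\sum\delta_j\mathbf 1_{U_j}$ and $w'=v_0+\sum\delta_j\mathbf 1_{U_j'}$, then
\begin{equation}\label{sameF}
F_a(w')_n=F_a(w)_{\mu(n)}\qquad\text{for all $n$ and $a$}.
\end{equation}

\section{Thresholds of lattice orders}\label{s:orders}

In this section, we prove Theorems \ref{main1} and \ref{main4}. Put $C_1=C_0(4d+L)$ and $K_0=(4d+L)/\eta_0$.

\begin{Prop}\label{quantize}
Let $K\geq K_0$ be an integer, and suppose that $\nu$ and $\preceq$ agree up to $2K$. Then there is a staircase $v$ for $\preceq$ with $F_{a_+(\nu)-C_1/K}(v)\geq0$.
\end{Prop}

\begin{proof}
Let $a=a_+(\nu)$, and let $u_n=\varphi(n\cdot\nu)$ be the subsolution from \eqref{subsol}. With $\delta=2/K$, set
\[
U_j=\{n:u_n\geq-1+(j-\tfrac12)\delta\},\qquad w=-1+\delta\sum_{j=1}^K\mathbf 1_{U_j}.
\]
The $U_j$ are half-spaces for the order of $\nu$, and $|w-u|\leq1/K$. Therefore
\[
F_a(w)\geq-\eta,\qquad\text{where }\eta:=(4d+L)/K\leq\eta_0.
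\]
Transfer the $U_j$ to $\preceq$ by Lemma \ref{transfer}, and let $w'$ be the resulting step function. By \eqref{sameF}, $F_a(w')\geq-\eta$. The function $v=w'-\eta/\gamma$ is a staircase, and Lemma \ref{shift} gives $F_{a-C_0\eta}(v)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $K=\lfloor R/2\rfloor$. If $K<K_0$, the estimate holds after enlarging $C$. Otherwise, apply Proposition \ref{quantize} with the order of $\nu'$. The resulting staircase is a barrier in the direction $\nu'$, so Lemma \ref{block} gives
\[
a_+(\nu')\geq a_+(\nu)-C_1/K.
\]
The reverse inequality follows by exchanging $\nu$ and $\nu'$. All the constants depend only on $d,b,L,\gamma,\rho$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $V$ be the smallest rational subspace containing $\nu$. An integer vector orthogonal to $\nu$ is orthogonal to $V$. For fixed $R$, the finitely many other integer vectors with $|z|\leq R$ keep their signs under small perturbations of $\nu$. Hence every $\nu'\in V$ close to $\nu$ agrees with $\nu$ up to $R$, and Theorem \ref{main1} applies. If $\nu$ is totally irrational, then $V=\R^d$.
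\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
For each $K\geq K_0$, Proposition \ref{quantize} gives $a_+(\preceq)\geq a_+(\nu_i)-C_1/K$ for all large $i$. Thus $a_+(\preceq)\geq\limsup a_+(\nu_i)$.

Conversely, let $v$ be a staircase for $\preceq$ with $K$ steps and $F_a(v)\geq0$. For large $i$, the direction $\nu_i$ agrees with $\preceq$ up to $2K$. By Lemma \ref{transfer} and \eqref{sameF}, $v$ transfers to a barrier for $(a,\nu_i)$. Thus $\liminf a_+(\nu_i)\geq a$, and we take the supremum over $a$. The last assertion is the case of a constant sequence.
\end{proof}

\section{Interpolation between ordered translates}\label{s:interp}

We now prove Theorem \ref{main3}. The idea is to tilt a front by passing slowly from one of its translates to the next. A convex combination of two translates solves the equation up to the square of their difference. The total of this difference over a ball of radius $R/2$ is bounded, so it can be large at only a few places. We interpolate in the thin part between those places.

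The bound on the total difference is the lattice form of the finite volume of gaps in the Moser--Bangert theory \cite{Mo,Ba}. For minimal hypersurfaces, a decomposition into boundedly many thick places and a thin remainder is used by Nguyen \cite[Section 6]{Ng} to interpolate between neighboring minimizers.

\begin{Prop}\label{tilt}
There is a constant $C$ such that, if $s:=s_R(\nu)>0$ and $\|\nu-\nu'\|\leq s/R$, then $a_+(\nu')\geq a_+(\nu)-CR^{-4/3}$.
\end{Prop}

\begin{proof}
We may assume that $R$ is large. Let $a=a_+(\nu)$, let $\varphi$ be the corresponding profile, and set
\[
r=\lfloor R/2\rfloor,\qquad\delta=(6/r)^{2/3}\leq1,\qquad\eta=\delta^2.
\]

\textit{Step 1: the interpolated family.}
For $j\in\Z$, put $Y_n(j)=\varphi(n\cdot\nu+js)$, and extend $Y_n$ to $\R$ by linear interpolation. Each $Y_n$ is continuous and nondecreasing. Write
\[
g_n(j)=Y_n(j+1)-Y_n(j)\geq0.
\]
If $m\neq m'$ both lie within distance $r$ of a point $n_0$, then $|(m-m')\cdot\nu|\geq s$. So $g_m(j)$ and $g_{m'}(j)$ are increments of $\varphi$ over nonoverlapping intervals. It follows that
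\begin{equation}\label{volume}
\sum_{|m-n_0|\leq r}g_m(j)\leq2\qquad\text{for all $n_0$ and $j$}.
\end{equation}

Let $M$ be the maximum of $|\partial_u^2f|$ on $[-1,1]\times[-b,b]$. By \eqref{subsol}, $F_a(Y(j))\geq0$ for $j\in\Z$. Since the coupling in \eqref{lde} is linear,
\[
F_a(Y(x))_n\geq-Mg_n(j)^2\qquad\text{for }x\in[j,j+1].
\]
Call $x$ \textit{admissible at $n$} if $x\in\Z$ or $g_n(\lfloor x\rfloor)\leq\delta$. The admissible values at $n$ form a closed set, and
\begin{equation}\label{admissible}
F_a(Y(x))_n\geq-M\eta\qquad\text{if $x$ is admissible at $n$}.
\end{equation}

\textit{Step 2: propagation along paths.}
For $m\in\Z^d$ and $x\in\R$, define
\[
T_m(x)=\inf\{y: y\text{ is admissible at $m$ and }Y_m(y)\geq Y_m(x)-\eta\}.
\]
The infimum is attained unless it is $-\infty$, and we put $T_m(-\infty)=-\infty$. Since integers are admissible,
\begin{equation}\label{ceiling}
T_m(x)\leq\lceil x\rceil.
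\end{equation}
Given a nearest neighbor path $n_0,n_1,\ldots,n_l$ and a value $x_0\in\R$, define $x_i=T_{n_i}(x_{i-1})$. By \eqref{ceiling}, the sequence $\lceil x_i\rceil$ is nonincreasing.

\begin{claim}\label{drop}
If $|n_l-n_0|=r$, then $x_l\leq\lceil x_0\rceil-1$.
\end{claim}

\begin{proof}[Proof of claim]
Suppose not, and put $j=\lceil x_0\rceil-1$. Then $x_i\in(j,j+1]$ for all $i$. For $1\leq q\leq r$, let
\[
W_q=\sum_{|m-n_0|=q}g_m(j).
\]
Call the radius $q$ \textit{thin} if $W_q\leq\delta$. By \eqref{volume}, at most $2/\delta$ radii are not thin. So the thin radii form at most $3/\delta$ maximal intervals.

Suppose that $|n_i-n_0|=q$ is thin. Then all of $[j,j+1]$ is admissible at $n_i$, and $Y_{n_i}$ has slope at most $W_q$ on this interval. Since $x_i>j$, we must have $W_q>0$ and
\begin{equation}\label{step}
x_i\leq x_{i-1}-\eta/W_q.
\end{equation}

Let $I$ be a maximal interval of thin radii. Consider the first time the path reaches the largest radius in $I$, and the last time before this at which its radius is below $I$. After the earlier time and up to the later one, the path has radius in $I$, and it takes every radius in $I$. Summing \eqref{step} over these steps gives $\sum_{q\in I}\eta/W_q<1$. By the Cauchy--Schwarz inequality,
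\[
|I|^2\leq\Bigl(\sum_{q\in I}W_q\Bigr)\Bigl(\sum_{q\in I}\frac1{W_q}\Bigr)\leq\frac1\eta\sum_{q\in I}W_q.
\]
We sum over the intervals, using Cauchy--Schwarz once more together with \eqref{volume}, and obtain
\[
r\leq\frac2\delta+\sum_I|I|\leq\frac2\delta+\Bigl(\frac3\delta\cdot\frac2\eta\Bigr)^{1/2}\leq5\delta^{-3/2}=\frac{5r}6.
\]
This contradiction proves the claim.
\end{proof}

An arbitrary path can be split at the successive times when it has moved a distance $r$ from the previous splitting point. Applying the claim to each piece gives
\begin{equation}\label{decay}
x_l\leq\lceil x_0\rceil-\bigl\lfloor|n_l-n_0|/r\bigr\rfloor.
\end{equation}

\textit{Step 3: the tilted front.}
Let $\chi_0(n)=n\cdot(\nu'-\nu)/s$. By hypothesis, $|\chi_0(n)-\chi_0(m)|\leq|n-m|/R$. Define $\chi(m)$ as the supremum of $x_l$ over all paths with $n_l=m$ and initial value $x_0=\lceil\chi_0(n_0)\rceil$. The path of length zero is allowed. By \eqref{decay} and $r\leq R$,
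\begin{equation}\label{chi}
\chi_0\leq\chi\leq\chi_0+2.
\end{equation}
As a finite supremum of admissible values, $\chi(m)$ is admissible at $m$.

Let $m$ be a neighbor of $n$. Every path that ends at $n$ with a finite value $x$ extends to $m$. Hence $\chi(m)\geq T_m(x)$, and so $Y_m(\chi(m))\geq Y_m(x)-\eta$. Taking the supremum over $x$ and using the continuity of $Y_m$, we get
\begin{equation}\label{neighbors}
Y_m(\chi(m))\geq Y_m(\chi(n))-\eta.
\end{equation}

Now set $w_n=Y_n(\chi(n))$. By \eqref{neighbors} and \eqref{admissible},
\[
F_a(w)_n\geq F_a\bigl(Y(\chi(n))\bigr)_n-2d\eta\geq-(M+2d)\eta.
\]
Since $n\cdot\nu+s\chi_0(n)=n\cdot\nu'$, the bounds \eqref{chi} give
\[
\varphi(n\cdot\nu'-s)\leq w_n\leq\varphi(n\cdot\nu'+3s).
\]
For large $R$, Lemma \ref{approx}(1) therefore applies in the direction $\nu'$. It yields
\[
a_+(\nu')\geq a-C_0(M+2d)(6/r)^{4/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
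If $s_R(\nu)=0$, then $\nu'=\nu$. Otherwise,
\[
s_R(\nu')\geq s_R(\nu)-R\|\nu-\nu'\|\geq\tfrac12s_R(\nu)\geq R\|\nu-\nu'\|.
\]
So Proposition \ref{tilt} applies both to $(\nu,\nu')$ and to $(\nu',\nu)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
In (1), we have $s_R(\nu)\geq\kappa R^{-\tau}$. For $\nu'$ close to $\nu$, apply Theorem \ref{main3} with
\[
R=\Bigl(\frac{\kappa}{2\|\nu-\nu'\|}\Bigr)^{1/(\tau+1)}.
\]
Badly approximable slopes have $\tau=1$, and almost every direction satisfies the hypothesis for every $\tau>d-1$.

In (2), directions that approach $p$ from one side converge to an order, so the limit exists by Theorem \ref{main4}. The shortest nonzero integer vector orthogonal to $p$ has length $|p|$. If $|p|\geq2$, then $s_R(p)>0$ for $R=|p|-1$, and Theorem \ref{main3} applies to all directions near $p$. The case $|p|=1$ is covered by enlarging $C$.
\end{proof}

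\section{Proof of Theorem \ref{main2}}\label{s:sharp}

We start from a nonlinearity with an explicit family of standing fronts, and add an oscillation of amplitude $1/R$ and wavelength $1/R$. In the direction $\nu_R$, all sites can feel the oscillation with the same phase. In the direction $\nu_R'$, the phases alternate and the first order effect cancels.

Let $t_*=\tanh1$, and let $g$ be a smooth function on $\R$ with
\[
g(u)=\frac{2t_*^2u}{1-t_*^2u^2}\qquad\text{for }|u|\leq1.
\]
Then $g'>0$ on $[-1,1]$, and the addition formula gives
\begin{equation}\label{tanh}
\tanh(\xi+1)+\tanh(\xi-1)-2u=-(1-u^2)g(u),\qquad u=\tanh\xi.
\end{equation}
The function $f_0(u,a)=(1-u^2)(g(a)-g(u))$ is a normal family. Shrink the given neighborhood of $f_0$ so that one choice of $b,L,\gamma,\rho$ works throughout it, and put
\[
\kappa_0=\frac{\gamma\rho}{2L(L+\gamma)}.
\]
Choose a smooth cutoff $\beta:\R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-1+\rho,1-\rho]$, such that
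\[
\vartheta:=\max_{|u|\leq1}(1-u^2)(1-\beta(u))\leq\frac{\kappa_0}{8C_0}.
\]
For $\lambda>0$ and an integer $R\geq1$, define
\[
p(u)=\frac\lambda R\,\beta(u)\cos(2\pi R\operatorname{artanh}u),\qquad G=g+p,
\]
\[
f(u,a)=(1-u^2)\bigl(G(a)-G(u)\bigr).
\]
The $C^1$ norm of $p$ is $O(\lambda)$, uniformly in $R$. Fix $\lambda<\min\{1/2,\kappa_0/(16C_0)\}$ so small that, for every $R$, we have $G'>0$ on $[-1,1]$ and $f$ lies in the given neighborhood. Then $f$ is a smooth normal family. For large $R$, the function $G$ has a zero $a_0=O(1/R)$, and
\begin{equation}\label{fa0}
-f(u,a_0)=(1-u^2)g(u)+(1-u^2)p(u).
\end{equation}

\subsection{The resonant direction}
Let $u_n=\tanh(n\cdot\nu_R)$. Since $Rn\cdot\nu_R$ is an integer, $p(u_n)=\lambda\beta(u_n)/R$. By \eqref{tanh}, the second difference in the first coordinate cancels the first term of \eqref{fa0}. The second difference in the second coordinate is at most $R^{-2}$ in absolute value, because $|\tanh''|\leq1$. Hence
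\[
F_{a_0}(u)_n\geq\frac\lambda R(1-u_n^2)\beta(u_n)-R^{-2}.
\]
Put $\eps=\rho\lambda/((L+\gamma)R)$ and $v=u-\eps$. Where $|u_n|\geq1-\rho$, the shift increases $F_{a_0}$ by at least $\gamma\eps$. Elsewhere it decreases $F_{a_0}$ by at most $L\eps$, and the first term above is at least $\rho\lambda/R=(L+\gamma)\eps$. In both cases, for large $R$,
\[
F_{a_0}(v)\geq\gamma\eps-R^{-2}\geq\gamma\eps/2.
\]
Since $|\partial_af|\leq L$, the function $v$ is a barrier for the parameter $a_0+\gamma\eps/(2L)$. By Lemma \ref{block},
\begin{equation}\label{lower}
a_+(\nu_R)\geq a_0+\kappa_0\lambda/R.
\end{equation}

\subsection{The alternating direction}
Let $\psi=\tanh\circ\,h$, where
\[
h(\xi)=\xi+\frac\lambda{4R}\cos(2\pi R\xi).
\]
The function $h$ is increasing, and
\[
h(\xi\pm1)=h(\xi)\pm1,\qquad
h\Bigl(\xi\pm\frac1{2R}\Bigr)=h(\xi)\pm\frac1{2R}-\frac\lambda{2R}\cos(2\pi R\xi).
\]
By the first identity and \eqref{tanh}, the second difference in the first coordinate again cancels the first term of \eqref{fa0}. By the second identity and Taylor's formula,
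\[
\psi\Bigl(\xi+\frac1{2R}\Bigr)+\psi\Bigl(\xi-\frac1{2R}\Bigr)-2\psi(\xi)
\leq-\frac\lambda R(1-\psi^2)\cos(2\pi R\xi)+R^{-2}.
\]
Moreover, $|\cos(2\pi Rh(\xi))-\cos(2\pi R\xi)|\leq2\lambda$. Therefore, for $w_n=\psi(\xi)$ with $\xi=n\cdot\nu_R'+t$ and any $t$,
\begin{align*}
F_{a_0}(w)_n&\leq\frac\lambda R(1-\psi^2)\bigl[\beta(\psi)\cos(2\pi Rh)-\cos(2\pi R\xi)\bigr]+R^{-2}\\
&\leq\frac\lambda R(\vartheta+2\lambda)+R^{-2}.
\end{align*}
By Lemma \ref{approx}(2) and the choices of $\vartheta$ and $\lambda$, for large $R$ we have
\begin{equation}\label{upper}
a_+(\nu_R')\leq a_0+\frac{\kappa_0\lambda}{2R}+\frac{2C_0}{R^2}\leq a_0+\frac{3\kappa_0\lambda}{4R}.
\end{equation}
Subtracting \eqref{upper} from \eqref{lower} proves Theorem \ref{main2} with $\kappa=\kappa_0\lambda/4$. \qed

\section{Fronts in periodic media}\label{s:pde}

In this section, we prove Theorem \ref{main5}. We may assume that $R$ is large, since otherwise the hypothesis $a'\leq a-C/R$ is empty for large $C$. The bounds \eqref{constants} hold uniformly in $x$ for suitable constants, and hence so does Lemma \ref{shift}. Below, $C$ denotes constants that depend only on $d$, $f$ and $b$.

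Let $S_a$ be the time-one map of \eqref{pde}, acting on Borel functions with values in $[-1-\rho,1]$. It preserves order, commutes with integer translations, and satisfies
\begin{equation}\label{kernel}
|S_au-S_av|\leq e^L\,\Gamma*|u-v|,
\end{equation}
where $\Gamma$ is the heat kernel at time one.

\textit{Step 1: an ordered subsolution.}
Let $u$ be the given front for $(a,\nu)$. Since $u_t\geq0$, we have $u(0,\cdot)\leq S_au(0,\cdot)$. Put
\[
\bar u(x)=\sup\{u(0,x+z):z\in\Z^d,\ z\cdot\nu\leq0\}.
\]
Then $\bar u\leq S_a\bar u$, and $\bar u\to\pm1$ uniformly as $x\cdot\nu\to\pm\infty$. Also $\bar u(\cdot+z)\geq\bar u$ whenever $z\in\Z^d$ and $z\cdot\nu\geq0$. Let $\omega(y)=2^{-d}e^{-|y|}$, with $|y|$ the $\ell^1$ norm, and define
\[
g(n)=\int_{\R^d}\bar u(n+y)\,\omega(y)\,dy.
\]
This is a nondecreasing function of $n\cdot\nu$ with limits $\pm1$.

\textit{Step 2: patching translates.}
Let $K=\lfloor R/2\rfloor$ and $\delta=2/K$. Apply Lemma \ref{transfer} to the half-spaces $U_j=\{g\geq-1+(j-\frac12)\delta\}$ and the order of $\nu'$. Define
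\[
u^n(x)=\bar u(x-n+\mu(n)),\qquad w=u^n\ \text{ on }Q_n:=n+[0,1)^d.
\]
If $|k|=1$, then \eqref{pattern} shows that $\mu(n+k)$ and $\mu(n)+k$ belong to the same sets $U_j$. So the values of $g$ at these two points differ by at most $\delta$. The translates $u^{n+k}$ and $u^n$ are ordered, and therefore
\[
\int_{\R^d}|u^{n+k}-u^n|(n+k+y)\,\omega(y)\,dy\leq\delta.
\]
Joining $n$ to $m$ by a lattice path of length $l=|m-n|$, we deduce that
\[
\int_{Q_m}|w-u^n|\leq C\,l\,e^l\delta.
\]
By \eqref{kernel} and the Gaussian decay of $\Gamma$, it follows that $|S_aw-S_au^n|\leq C\delta$ on $Q_n$. Since $u^n\leq S_au^n$, we obtain
\begin{equation}\label{almost}
S_aw\geq w-C\delta\qquad\text{on }\R^d.
\end{equation}

If $n\cdot\nu'$ is sufficiently negative, then $n$ lies in no $U_j'$, so $g(\mu(n))\leq-1+\delta/2$. Applying \eqref{kernel} to $u^n$ and the constant $-1$ gives
\begin{equation}\label{left}
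w=u^n\leq S_au^n\leq-1+C\delta\qquad\text{on }Q_n.
\end{equation}
If $n\cdot\nu'$ is sufficiently positive, then $g(\mu(n))\geq1-\delta/2$. So $\int_{Q_n}(1-w)\leq C\delta$, and $w$ is positive somewhere.

\textit{Step 3: blocking.}
Let $\eps=C\delta/(1-e^{-\gamma})$, where $C$ is the larger of the constants in \eqref{almost} and \eqref{left}. Suppose that $a'\leq a-C_0\gamma\eps$, which is a condition of the form required in the theorem. Let $w(t)$ be the solution of \eqref{pde} with parameter $a$ and initial value $w$. By Lemma \ref{shift}, $w(t)-\eps e^{-\gamma t}$ is a subsolution for the parameter $a'$. Hence $v=w-\eps$ satisfies
\[
S_{a'}v\geq S_aw-\eps e^{-\gamma}\geq v.
\]
In addition, $-1<\sup v<1$, and $v\leq-1$ on a half-space $\{x\cdot\nu'\leq t_1\}$.

Suppose that $u'$ is a front for $(a',\nu')$ with positive speed. Then $u'(t_0,\cdot)\geq v$ for some $t_0$, and so $u'(t_0+j,\cdot)\geq S_{a'}^jv\geq v$ for all $j\geq1$. But $u'(t,x)\to-1$ for every $x$ as $t\to\infty$. This contradiction completes the proof. \qed

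\section{Open problems}

\subsection{The exponent for smooth nonlinearities}
Theorem \ref{main2} concerns a sequence of nonlinearities with unbounded second derivatives. We do not know whether the exponent $4/3$ in Theorem \ref{main3} is optimal for a fixed smooth $f$. The proof does not use the symmetry of the coupling, and a gain may be possible there. We also do not know whether $4/3$ remains valid under the weaker hypothesis of Theorem \ref{main1}.

\subsection{Summability of the jumps}
In the plane, the jumps of $a_+$ would be summable if the bound in Corollary \ref{cor2}(2) held with some exponent larger than $2$. Is $a_+$ of bounded variation for the cubic?

\appendix
\section{A uniform bound for the thresholds}

For an axis direction in $\Z^2$, the following bound is \cite[Lemma 2.1]{HM}. We need it uniformly in $\nu$.

\begin{Lemma}\label{uniform}
There is $b\in[1/2,1)$ such that $c(a,\nu)>0$ for $a>b$ and $c(a,\nu)<0$ for $a<-b$, for every $\nu$. The same $b$ works for all normal families in a $C^1_{\mathrm{loc}}$-neighborhood of $f$.
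\end{Lemma}

\begin{proof}
By symmetry, it suffices to bound $1-a$ from below when $a\geq1/2$ and $c(a,\nu)\leq0$. Let $\ell$ be the Lipschitz constant of $f(\cdot,1/2)$ on $[-1,1]$, and let $c_0=\min_{|u|\leq1/4}f(u,1/2)>0$. We have $f(u,a)\geq0$ on $[-1,a]$, and $f(u,a)\geq f(u,1/2)$ on $[-1,1]$. Therefore
\[
f(u,a)\geq-\sigma\ \text{ on }[-1,1],\qquad f(u,a)\geq c_0\ \text{ on }[-\tfrac14,\tfrac14],
\]
where $\sigma=\ell(1-a)$.

Rescale $\nu$ so that $\max_i|\nu_i|=1$, and define
\[
\Phi(\xi)=\sum_{i=1}^d\int_0^{|\nu_i|}\bigl(\varphi(\xi+t)-\varphi(\xi+t-|\nu_i|)\bigr)\,dt\geq0.
\]
This function is Lipschitz, and $\int_\R\Phi=2\|\nu\|^2\leq2d$. By \eqref{profile},
\[
\Phi'\geq f(\varphi,a)\geq-\sigma\qquad\text{almost everywhere}.
\]
Integrating $\Phi(\xi+t)\geq\Phi(\xi)-\sigma t$ over $0\leq t\leq\Phi(\xi)/\sigma$ gives $\Phi(\xi)^2/(2\sigma)\leq2d$. Thus $\Phi\leq\zeta:=2\sqrt{d\sigma}$.

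Keeping only a term with $|\nu_i|=1$ and the range $t\in[\frac13,\frac23]$, we find that
\[
\varphi(\xi+\tfrac13)-\varphi(\xi-\tfrac13)\leq3\Phi(\xi)\leq3\zeta.
\]
Choose $\xi_0$ with $\varphi\leq0$ to its left and $\varphi\geq0$ to its right. If $\zeta\leq1/12$, then $|\varphi|\leq1/4$ on $[\xi_0-\frac13,\xi_0+\frac13]$. On this interval $\Phi'\geq c_0$, and so $\zeta\geq2c_0/3$. In all cases,
\[
2\sqrt{d\,\ell(1-a)}\geq\min\{1/12,\,2c_0/3\}.
\]
This bound depends only on $d$, $\ell$ and $c_0$, which proves the lemma.
\end{proof}

\end{document}
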